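\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\pd}{\partial}
\begin{document}
\title{Kuranishi homology and cohomology\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

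\begin{abstract}
Joyce's \emph{Kuranishi homology} is a homology theory whose chains are Kuranishi spaces with corners. He identified it with singular homology in two cases: for arbitrary Kuranishi spaces over a $\Q$-algebra, and for effective Kuranishi spaces over any commutative ring.

Working with global charts and stratified corners, we prove a comparison theorem which needs neither restriction. For each prime $p$ fix $e(p)\in\{-1,0,1,\ldots,\infty\}$, and allow those Kuranishi spaces $X$ with $\vdim X^P\le\vdim X+e(p)$ for all nontrivial $p$-subgroups $P$ of stabilizer groups. Over any commutative ring $R$, the resulting theory is singular homology with coefficients in $R[1/p:e(p)\ge0]$. The dual theory computes the compactly-supported cohomology of any orbifold, with the same coefficients.

In particular, Kuranishi spaces define integral chains as soon as the fixed loci of subgroups of prime power order have positive virtual codimension. The other fixed loci may have any dimension.
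\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

Moduli spaces of $J$-holomorphic curves are \emph{Kuranishi spaces} in the sense of Fukaya and Ono \cite{FO}. Locally, each is the zero set of a section $s$ of a vector bundle $E$ over an orbifold $V$. The usual way to extract a chain from such a space is to perturb $s$. Joyce \cite{J1} proposed instead to enlarge the singular chain complex of a space $Y$ until the unperturbed moduli spaces belong to it. His \emph{Kuranishi homology} is generated by triples $[X,f,\bG]$, consisting of a compact oriented Kuranishi space with corners, a map to $Y$, and \emph{gauge-fixing data} which cuts down the automorphisms. Our aim is to find what a theory of this kind computes over an arbitrary commutative ring~$R$.

The main results of \cite{J1}, Theorems 4.8 and 4.9, identify Kuranishi homology with singular homology in two situations:
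\begin{itemize}
\item[(a)] $R$ is arbitrary and $X$ is \emph{effective}, meaning that $V$ is an effective orbifold whose stabilizer groups act trivially on the fibres of $E$;
\item[(b)] $X$ is arbitrary and $R$ is a $\Q$-algebra.
\end{itemize}
Three matters are left unsettled there. In \cite[Rem.~4.5(c)]{J1} it is suggested that effectiveness could be weakened to the condition that all orbifold strata have virtual codimension at least 2. In \cite[Rem.~4.5(b)]{J1} it is announced, without the proof, that for arbitrary $X$ and $R$ one obtains $H_*(Y;R\otimes\Q)$. And \cite[\S4.6]{J1} asks whether the cohomological form of (a), proved when $Y$ is a manifold, holds for orbifolds.

We settle all three for the version of the theory built below, the first in a stronger form than was suggested. An \emph{excess function} $e$ assigns to each prime $p$ an element $e(p)$ of $\{-1,0,1,\ldots,\infty\}$. Call $X$ \emph{$e$-admissible} if
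\[
\vdim X^P\le\vdim X+e(p)
\]
for every prime $p$ and every nontrivial $p$-subgroup $P$ of a stabilizer group, where $X^P$ is the local fixed locus. Put $\Z_e=\Z[1/p:e(p)\ge0]$. We define a complex of abelian groups in which every compact oriented $e$-admissible Kuranishi space with corners, given gauge-fixing data, is a chain. Our main results, Theorems \ref{main} and \ref{cohom}, give isomorphisms
\begin{equation}
KH^e_*(Y;R)\cong H_*(Y;R\otimes\Z_e),\qquad
KH_e^*(Y;R)\cong H^*_\cs(Y;R\otimes\Z_e).
\label{intro}
\end{equation}
The first holds for every Hausdorff space $Y$, and the second for every orbifold $Y$, effective or not, with or without corners.

When $e\equiv\infty$ all Kuranishi spaces are allowed, and $\Z_e=\Q$. No denominators appear in the definition of the complex; they are created by its boundary operator. When $e\equiv-1$ we have $\Z_e=\Z$. Thus virtual codimension 1 is enough for an integral theory, and \emph{only subgroups of prime power order matter}. This goes beyond the reach of single-valued perturbations: in Example \ref{ex6} the virtual dimension is zero, but every section vanishes on a set of arbitrarily large dimension. Finally, \eqref{intro} shows that the bound $e\equiv-1$ is sharp, since relaxing it at a prime $p$ by any amount makes $p$ invertible.

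Our complexes are not literally those of \cite{J1}. Joyce later set aside the definition of Kuranishi space used there \cite[\S1.3]{J2}. We use global charts $(V,E,s)$, as is now common \cite{AMS,BX}; on their existence see \cite[Rem.~1.5]{P1}. We also allow a wider class of corners, and our gauge-fixing data is different. Remark \ref{compare} lists the changes, and what they cost.

Here is how \eqref{intro} relates to other work. Joyce's M-homology \cite{J2} uses trivial obstruction bundles over manifolds, and integral virtual chains are proposed there only for trivial stabilizers. Yu \cite{Y1,Y2} proves comparison theorems over $\Q$ and $\Z$ for chains made from orbifolds with corners, with no obstruction bundles. Fukaya, Oh, Ohta and Ono \cite{FOOO} obtain integral chains from single-valued perturbations, under dimension bounds on all the orbifold strata. Bai and Xu \cite{BX} define integral classes for all Kuranishi spaces with a normal complex structure. These count zeros of a fixed isotropy type, and in general they are not lifts of the rational virtual class.

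Several of our tools are borrowed. Discontinuous labels come from \cite{J1}, and stabilizing along a fixed sequence of obstruction bundles from \cite{J2}. The universal orbispace is the one called $R(*)$ by Pardon \cite{P2}. Admissible chains imitate the allowable chains of Goresky and MacPherson \cite{GM}. The covers in \S\ref{sB1} are a Sylow version of the branched manifolds underlying multisections \cite{FO,McD}. Passing to Sylow subgroups is standard in equivariant topology, and Crabb \cite{Cr} applies it to Euler classes and multivalued sections.

Sections \ref{s2} and \ref{s3} introduce Kuranishi spaces, stratified orbifolds and gauge-fixing data. Section \ref{s4} defines the (co)homology theories and states the main theorems, and \S\ref{s5} applies them to virtual classes. The proofs of the main theorems occupy Appendices \ref{sA}--\ref{sC}.

\section{Kuranishi spaces and stratified orbifolds}\label{s2}

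\subsection{Orbispaces and cell complexes}

As in \cite{P1,P2}, an \emph{orbispace} is a separated topological stack which is locally the quotient of a space by a finite group. We write $|V|$ for the underlying space of $V$, and $B\Gamma=*/\Gamma$. A map is \emph{representable} if it is injective on stabilizer groups. A \emph{cell} is $D^j\times B\Gamma$, attached along a representable map of $S^{j-1}\times B\Gamma$, and it is \emph{free} if $\Gamma=\{1\}$. A \emph{finite cell complex} is built from finitely many cells, in any order. In an \emph{orbi-CW complex}, each cell is attached to cells of smaller dimension. Vector bundles carry Euclidean metrics, with disc and sphere bundles $D(F),S(F)$.

\begin{thm}[Pardon {\cite[Th.~1.1]{P1}}]\label{pardon}
Every compact orbispace carries a complex vector bundle of positive rank whose fibre at each point is a sum of copies of the regular representation of the stabilizer group.
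\end{thm}

\begin{conv}\label{conv}
Let $\cA$ be a finite orbi-CW complex. Taking unitary frames in Theorem \ref{pardon} gives $\cA=\tilde\cA/G$, for a unitary group $G$ and a finite $G$-CW complex $\tilde\cA$. An orbispace $V$ with a representable map to $\cA$ is then the same as a Hausdorff $G$-space $\tilde V$ over $\tilde\cA$, and cells $D^j\times B\Gamma$ become $D^j\times G/\Gamma$. While $\cA$ is fixed, maps and homotopies between such orbispaces will mean $G$-maps and $G$-homotopies.

So homotopy extension and cellular approximation are available \cite[Ch.~II]{tD}. In particular, every finite cell pair is homotopy equivalent to an orbi-CW pair with the same cells. Also $H^*(|V|;\Q)\cong H^*_G(\tilde V;\Q)$, so oriented vector bundles have Thom classes in the rational cohomology of underlying spaces.
\end{conv}

\subsection{Kuranishi spaces and their fixed loci}

\begin{dfn}
A \emph{Kuranishi space} $X=(V,E,s)$ consists of a smooth orbifold with corners $V$, a vector bundle $E\to V$ and a continuous section $s$. It is \emph{compact} if $s^{-1}(0)$ is, and \emph{oriented} if $TV\oplus E$ is. Its \emph{virtual dimension} is $\vdim X=\dim V-\rank E$. A \emph{map} $f:X\to Y$ is a continuous map $|V|\to Y$. For $x\in V$ and a subgroup $P\subseteq\Stab(x)$, put
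\[
\vdim_xX^P=\dim(T_xV)^P-\dim E_x^P.
\]
Given an excess function $e$, we call $X$ \emph{$e$-admissible} if
\begin{equation}
\vdim_xX^P\le\vdim X+e(p)
\label{adm}
\end{equation}
for all $x\in s^{-1}(0)$, all primes $p$ and all nontrivial $p$-subgroups $P\subseteq\Stab(x)$. As $\vdim_xX^P$ is locally constant on the fixed set of $P$ in a chart, \eqref{adm} then holds on a neighbourhood of $s^{-1}(0)$. We shrink $V$ so that it holds everywhere.
\end{dfn}

If $X$ is effective then $\vdim_xX^P<\vdim X$ whenever $P\ne\{1\}$, so $X$ is $e$-admissible for every~$e$.

\subsection{Stratified orbifolds}

Orbifolds with corners are too rigid to be cut up and reassembled freely, and for this reason \cite{J1} uses generalized corners. We go further, in the spirit of Kreck's stratifolds \cite{Kr}.

\begin{dfn}
A \emph{stratified orbifold} is a compact orbispace $V$ partitioned into finitely many locally closed \emph{strata} $\sigma$, such that:
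\begin{itemize}
\item[(i)] $\sigma$ is connected, and locally homeomorphic to $\R^j/\Gamma$, where $\Gamma$ acts linearly but perhaps not effectively;
\item[(ii)] $\bar\sigma\setminus\sigma$ lies in the union of the strata of smaller dimension; and
\item[(iii)] $\bar\sigma$ is obtained from $\bar\sigma\setminus\sigma$ by attaching finitely many cells.
\end{itemize}
A \emph{subcomplex} is a closed union of strata. The \emph{face} $V_\sigma$ is the smallest subcomplex containing $\sigma$. Write $V_j$ for the union of the strata of dimension at most $j$. A map $u:V\to L$ is \emph{filtered} if $u(V_j)\subseteq L_j$ for all~$j$.

The groups $C_j(V)=H_j(|V_j|,|V_{j-1}|;\Z)$ form a complex under the connecting homomorphisms, functorial for filtered maps. Each orientable $j$-dimensional stratum contributes a summand $\Z$, generated by its fundamental class $[\sigma]$, and the non-orientable strata contribute nothing. For a subcomplex $V'$, put $C_*(V,V')=C_*(V)/C_*(V')$.
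\end{dfn}

\begin{ex}
{\bf(a)} A finite orbi-CW complex is stratified by its open cells.

\noindent{\bf(b)} A compact smooth orbifold with corners is stratified by the components of its corner strata. Indeed, each such $\sigma$ is the interior of a compact orbifold with corners mapping onto $\bar\sigma$. After rounding its corners, Theorem \ref{pardon} presents this as the quotient of a compact smooth $G$-manifold with boundary. Such a manifold has a finite $G$-CW structure with the boundary as a subcomplex \cite{Il}, which gives (iii).

\noindent{\bf(c)} Products of stratified orbifolds are stratified orbifolds. So is $D(F)$ for a vector bundle $F\to V$. Its strata are the open disc bundles $\sigma^F$ over the strata $\sigma$ of $V$, and the components of the $S(F)|_\sigma$.

\noindent{\bf(d)} The mapping cylinder of a filtered representable map $V\to L$ is stratified by the strata of $V$, those of $L$, and the $(0,1)\times\sigma$.
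\end{ex}

\begin{dfn}\label{thomdef}
Let $F\to V$ be oriented, of even rank $d$. Let $m_\sigma$ be the index, in the generic stabilizer group of $\sigma$, of the subgroup acting trivially on $F$. Define
\[
C_j(V)\longrightarrow C_{j+d}\bigl(D(F),S(F)\bigr),\quad z\longmapsto z^F,\quad\text{by}\quad[\sigma]^F=m_\sigma[\sigma^F].
\]
The generic fibre of $|\sigma^F|\to|\sigma|$ is the quotient of a disc by an effective group of order $m_\sigma$. Hence cap product with the rational Thom class takes $[\sigma^F]$ to $m_\sigma^{-1}[\sigma]$. So over $\Q$, the map $z\mapsto z^F$ is the inverse of a chain isomorphism. As the groups are torsion-free, it is an injective chain map over~$\Z$.
\end{dfn}

\section{Gauge-fixing data}\label{s3}

Some rigidification of the chains is needed, as otherwise Kuranishi homology vanishes \cite[\S4.9]{J1}. Ours has two parts: an embedding of the obstruction bundle in a universal one, and a labelling of points.

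\subsection{Universal obstruction bundles}

\begin{dfn}
A \emph{base} $(\cA,\eta)$ is a finite orbi-CW complex with an oriented vector bundle of even rank. A \emph{morphism} $\mu:(\cA,\eta)\to(\cA',\eta')$ is a representable map $u:\cA\to\cA'$ with an isometric embedding $\eta\to u^*\eta'$. Its \emph{complement} $F$, defined by $u^*\eta'=\eta\oplus F$, is oriented of even rank.

A \emph{universal sequence} is a sequence of morphisms $(\cB_0,\xi_0)\to(\cB_1,\xi_1)\to\cdots$, with $(\cB_0,\xi_0)=(*,0)$ and each $\cB_n$ a subcomplex of $\cB_{n+1}$, satisfying:
\begin{itemize}
\item[(U)] Let $(K,K')$ be a finite cell pair and $E\to K$ a vector bundle. Then any representable $g:K'\to\cB_n$ and isometric embedding $E|_{K'}\to g^*\xi_n$ extend to data of the same kind on $K$, after increasing~$n$.
\end{itemize}
Thus every base has a morphism to some $(\cB_n,\xi_n)$, and any two become homotopic for larger~$n$.
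\end{dfn}

\begin{prop}
Universal sequences exist.
\end{prop}

\begin{proof}
Start with a point. For all $j\ge0$ and all finite groups $\Gamma$ up to isomorphism, attach one cell along a cellular representative of each homotopy class of representable maps from $S^{j-1}\times B\Gamma$. Repeat this countably often, and call the union $\cB$. Then representable maps to $\cB$ extend over cells.

The complex $\cB$ is countable. To see this, note that a map from $S^{j-1}\times B\Gamma$ lands in a finite subcomplex $\tilde\cA/G$, and consists of a principal $G$-bundle together with a $G$-map from its total space to $\tilde\cA$. There are countably many such bundles, and countably many $G$-homotopy classes of maps between finite $G$-CW complexes. So we may exhaust $\cB$ by finite subcomplexes $*=\cB_0\subseteq\cB_1\subseteq\cdots$.

The equivariant isometric embeddings of one representation of $\Gamma$ in another form a product of Stiefel manifolds. Its connectivity tends to infinity with the multiplicities of the irreducibles in the target. Hence, given $(K,K')$ and $E$, an embedding of $E|_{K'}$ in any bundle on $K$ with large enough multiplicities extends over $K$, cell by cell. Let $\rho_n\to\cB_n$ be as in Theorem \ref{pardon}. For $n\ge1$ take $\xi_n=\rho_n^{\oplus l_n}$, with $l_n\ge n$ so large that $\xi_{n-1}$ embeds in $\xi_n|_{\cB_{n-1}}$. For representable $g$, each fibre of $g^*\xi_n$ contains $n$ copies of the regular representation, and (U) follows.
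\end{proof}

We fix a universal sequence, and write $\cB=\bigcup_n\cB_n$. The next lemma uses a familiar diagonal argument, and may be known to experts.

\begin{lem}\label{contract}
The space $|\cB|$ is contractible.
\end{lem}

\begin{proof}
We use (U) with $E=0$. Taking $K=[0,1]$ shows that $|\cB|$ is path-connected. The fold map $(\cB_n\times*)\cup(*\times\cB_n)\to\cB_n$ extends to a representable map $\nu:\cB_n\times\cB_n\to\cB$. The composite of $\nu$ with the diagonal is representable, and so is homotopic relative to $*$ to the inclusion. Hence for $i\ge1$, the image $x\in\pi_i(|\cB|)$ of any element of $\pi_i(|\cB_n|)$ satisfies $x\cdot x=x$. So all homotopy groups of the CW complex $|\cB|$ vanish.
\end{proof}

\subsection{Labellings and gauge-fixing data}

\begin{dfn}
For each point of $|\cA|$ choose a morphism $a:*\to\cA$ lying over it. For the $\cB_n$ we make these choices independently of $n$. If $V\to\cA$ is representable, let $V^\sharp$ be the disjoint union of the fibres $V\times_\cA a$. It may be regarded as a subset of $\tilde V$ which meets every $G$-orbit. A \emph{labelling} of a stratified orbifold $V$ over $\cA$ is a function $\lambda:V^\sharp\to\R$ which is injective on $\sigma^\sharp$ for each stratum $\sigma$. No continuity is required, so labellings exist, and extend from subcomplexes.
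\end{dfn}

\begin{lem}\label{rigid}
If $V=V_\sigma$, then any automorphism of $V$ over $\cA$ which permutes the strata and preserves a labelling is the identity.
\end{lem}

\begin{proof}
If the automorphism maps a stratum $\tau$ to itself, then it fixes $\tau^\sharp$, and so it is the identity on $\bar\tau$. It then maps every stratum meeting $\bar\tau$ to itself. Thus the strata on which it is the identity form a subcomplex. This contains $\sigma$, the only stratum of top dimension.
\end{proof}

\begin{dfn}\label{gauge}
\emph{Gauge-fixing data} $\bG$ for a compact Kuranishi space $(V,E,s)$ consists of:
\begin{itemize}
\item[(i)] a compact neighbourhood $V_{\bG}=\{h\le0\}$ of $s^{-1}(0)$, where $h:V\to\R$ is smooth, is negative on $s^{-1}(0)$, and has $0$ as a regular value on each corner stratum;
\item[(ii)] a representable map $g:V_{\bG}\to\cB_n$ and an isometric embedding $E\to g^*\xi_n$, such that stabilizer groups act faithfully on the complement $E^\perp$; and
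\item[(iii)] a labelling of $D(E^\perp)$.
\end{itemize}
By (U), the multiplicities of all irreducibles in the fibres of $\xi_n$ tend to infinity with $n$, so faithfulness holds once $n$ is large. Hence gauge-fixing data always exists, and (ii) can be prescribed on a subcomplex at the cost of increasing~$n$.
\end{dfn}

\section{Kuranishi homology and cohomology}\label{s4}

We fix an excess function $e$.

\subsection{Kuranishi homology}

\begin{dfn}\label{chains}
Let $Y$ be a Hausdorff space, $Z\subseteq Y$ an open set, and $(\cA,\eta)$ a base with $\rank\eta=r$. Put
\[
N=\eta\times Y,\qquad N'=\{(w,y)\in N:w\ne0\text{ or }y\in Z\}.
\]
A \emph{Kuranishi complex} is a stratified orbifold $V$ with a representable map $\phi:V\to N$. Equivalently, we are given a representable map $g:V\to\cA$, a section $s$ of $g^*\eta$, and a map $f:V\to Y$. So $(V,g^*\eta,s)$ is a Kuranishi space with stratified corners, mapping to $Y$. A stratum $\sigma$ is \emph{negligible} if $\phi(V_\sigma)\subseteq N'$. When $Z=\emptyset$, this says that $s$ has no zeros on $V_\sigma$.

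Let $\widetilde{KC}_k$ be the abelian group generated by isomorphism classes $[V,\phi,\lambda]$ of labelled Kuranishi complexes such that $V=V_\sigma$ for an oriented stratum $\sigma$ of dimension $k+r$, with the relations:
\begin{itemize}
\item[(i)] reversing the orientation changes the sign; and
\item[(ii)] $[V,\phi,\lambda]=0$ if $\sigma$ is negligible.
\end{itemize}
This is a free abelian group. If $\pd[\sigma]=\sum_\tau n_\tau[\tau]$ in $C_*(V)$, define $\pd[V,\phi,\lambda]=\sum_\tau n_\tau[V_\tau,\phi,\lambda]$. Then $\pd^2=0$, because this holds in $C_*(V)$.

For $v$ in a stratum $\tau$ and $P\subseteq\Stab(v)$, let $\dim_v\tau^P$ be the dimension of the fixed set of $P$ in a chart for $\tau$ at $v$. We say $\tau$ has \emph{level} $\le m$ if
\begin{equation}
\dim\tau-r\le m\qquad\text{and}\qquad\dim_v\tau^P-\dim(g^*\eta)_v^P\le m+e(p)
\label{level}
\end{equation}
for all $v\in\tau$, all primes $p$ and all nontrivial $p$-subgroups $P\subseteq\Stab(v)$. A chain has level $\le m$ if it is a combination of generators whose non-negligible strata all have level $\le m$. The \emph{admissible chains}
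\[
KC^e_k(\cA,\eta)=\bigl\{c\in\widetilde{KC}_k:\text{$c$ has level $\le k$, and $\pd c$ has level $\le k-1$}\bigr\}
\]
form a subcomplex. Write $KH^e_k(\cA,\eta)$ for its homology.
\end{dfn}

\begin{dfn}\label{limit}
Let $\mu:(\cA,\eta)\to(\cA',\eta')$ be a morphism with complement $F$. The \emph{stabilization} of a Kuranishi complex $V$ over $(\cA,\eta)$ is the Kuranishi complex $D(F)=D(g^*F)$ over $(\cA',\eta')$, with section $(v,w)\mapsto(s(v),w)$ and map $(v,w)\mapsto f(v)$. The strata in $S(F)$ are negligible. The face generated by $\tau^F$ is $D(F)|_{V_\tau}$. Moreover $\tau^F$ is negligible exactly when $\tau$ is, and it has the same level as~$\tau$.

For the morphism $(\cB_n,\xi_n)\to(\cB_{n+1},\xi_{n+1})$, fix an injection $i_n:\R\times F^\sharp\to\R$, and label $D(F)$ by $(v,w)\mapsto i_n(\lambda(v),w)$. By Definition \ref{thomdef}, $[V_\sigma]\mapsto m_\sigma[D(F)|_{V_\sigma}]$ is a chain map, and it preserves admissibility. For a commutative ring $R$, define
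\[
KC^e_*(Y,Z;R)=\Bigl(\varinjlim\nolimits_nKC^e_*(\cB_n,\xi_n)\Bigr)\otimes_\Z R.
\]
Its homology is the \emph{Kuranishi homology} $KH^e_*(Y,Z;R)$. We omit $Z$ when it is empty. Composing $f$ with a continuous map of pairs defines pushforwards, which are functorial on chains.
\end{dfn}

\begin{dfn}\label{own}
Let $X=(V,E,s)$ be a compact oriented $e$-admissible Kuranishi space of virtual dimension $k$, with a map $f:X\to Y$ and gauge-fixing data $\bG$. Then $D(E^\perp)\to V_{\bG}$, with section $s\oplus\id$, is a labelled Kuranishi complex over $(\cB_n,\xi_n)$. Its top strata are oriented. Write $[X,f,\bG]$ for the sum of the corresponding generators.

By \eqref{adm}, this chain has level $\le k$. At a point $v$ of a boundary stratum $\tau$ of $V_{\bG}$, averaging an inward-pointing vector gives a $\Stab(v)$-invariant vector not tangent to $\tau$. So $\dim_v\tau^P\le\dim(T_vV)^P-1$, and $\pd[X,f,\bG]$ has level $\le k-1$. Therefore $[X,f,\bG]\in KC^e_k(Y;\Z)$. Its boundary is the sum of the terms from the boundary faces of $V$, as the faces in $\{h=0\}$ and $S(E^\perp)$ are negligible. Note that neither $s$ nor $f$ has been perturbed.
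\end{dfn}

\subsection{Comparison with singular homology}

\begin{dfn}
Following \cite[\S4.3]{J1}, label each point of the simplex $\Delta_k$ by the list of its nonzero barycentric coordinates, encoded as a real number in a fixed way. These labellings $\lambda_k$ are compatible with the face maps. So $\sigma\mapsto[\Delta_k,\sigma,\lambda_k]$, over the base $(\cB_0,\xi_0)=(*,0)$, defines a natural chain map $\Pi$ from the singular complex $C_*(Y,Z;R)$ to $KC^e_*(Y,Z;R)$.
\end{dfn}

Here is our main theorem. It is proved in Appendix \ref{sB}, using Appendix \ref{sA}.

\begin{thm}\label{main}
Let $Y$ be a Hausdorff space, $Z\subseteq Y$ an open set, $R$ a commutative ring and $e$ an excess function, and put $\Z_e=\Z[1/p:e(p)\ge0]$. Then both of the natural maps
\[
KH^e_*(Y,Z;R)\longrightarrow KH^e_*(Y,Z;R\otimes\Z_e)\overset{\Pi}{\longleftarrow}H_*(Y,Z;R\otimes\Z_e)
\]
are isomorphisms.
\end{thm}

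\begin{cor}
{\bf(a)} If $e\equiv-1$ then $\Pi:H_*(Y;R)\to KH^e_*(Y;R)$ is an isomorphism for all $Y$ and $R$.

\noindent{\bf(b)} If $e\equiv\infty$ then $KH^e_*(Y;R)\cong H_*(Y;R\otimes\Q)$.

\noindent{\bf(c)} For any $e$ and $Y\ne\emptyset$, the map $\Pi:H_*(Y;R)\to KH^e_*(Y;R)$ is an isomorphism if and only if every prime with $e(p)\ge0$ is a unit in $R$.
\end{cor}

The heart of the proof is a Thom isomorphism over a single base. For $e\equiv-1$ it holds integrally, whatever the stabilizer groups and their action on $\eta$.

\begin{thm}\label{thom}
For every base $(\cA,\eta)$ there is a homomorphism
\[
\Theta:H_k\bigl(|\cA|\times Y,|\cA|\times Z;\Z\bigr)\longrightarrow KH^e_k(\cA,\eta)
\]
which becomes an isomorphism on tensoring with $\Z_e$.
\end{thm}

\subsection{Kuranishi cohomology}

\begin{dfn}\label{cochains}
Let $Y$ be the underlying space of a second countable orbifold, possibly with corners. A \emph{Kuranishi family} over a base $(\cA,\eta)$ is a stratified orbifold $V$, with a representable map $g:V\to\cA$ and a section $s$ of $g^*\eta$ over $V\times Y$ whose zero set is compact. Thus $(V\times Y,g^*\eta,s)$ is a compact Kuranishi space with a submersion to $Y$. A stratum $\sigma$ of $V$ is \emph{negligible} if $s$ has no zeros on $V_\sigma\times Y$.

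Repeat Definitions \ref{chains} and \ref{limit} with families in place of complexes, keeping \eqref{level} unchanged, and call a chain of degree $-k$ a \emph{cochain} of degree $k$. Adding the trivial bundle $\R^{2n}$ to each $\xi_n$ preserves (U), and here we use a universal sequence of this form. The result is a complex $KC^*_e(Y;R)$, whose cohomology is the \emph{Kuranishi cohomology} $KH^*_e(Y;R)$. Pulling back $s$ defines pullbacks along proper maps, which are functorial on cochains.
\end{dfn}

The next theorem is proved in Appendix \ref{sC}. Poincar\'e duality fails over $\Z$ for orbifolds, which is the obstacle met in \cite[\S4.6]{J1}. We use Alexander duality in a Euclidean space containing $Y$ instead.

\begin{thm}\label{cohom}
For all $Y$ as in Definition {\rm\ref{cochains},} all commutative rings $R$ and all $e$, we have $KH^*_e(Y;R)\cong H^*_\cs(Y;R\otimes\Z_e)$.
\end{thm}

\begin{rem}\label{compare}
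Our definitions differ from those of \cite{J1} in three ways.

\noindent{\bf(a)} Global charts and stabilization replace good coordinate systems and their coordinate changes. The embedding $E\to g^*\xi_n$ takes over the r\^ole of Joyce's labels on the total space of $E$. We impose no relation of the form $[X/\Gamma]=|\Gamma|^{-1}[X]$.

\noindent{\bf(b)} Our corners are more general, and a face keeps the stabilizer groups it has in $V$. The proofs use mapping cylinders throughout. We make no claim about the smaller complex generated by orbifolds with ordinary corners.

\noindent{\bf(c)} Our cochains are submersions of product form, and we do not construct the strictly associative cup product on cochains which is found in \cite{J1}.
\end{rem}

\section{Applications to virtual classes}\label{s5}

Theorem \ref{main} has a consequence whose statement does not involve our chain complex.

\begin{cor}
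Let $X=(V,E,s)$ be a compact oriented $e$-admissible Kuranishi space without boundary, of virtual dimension $k$, and $f:X\to Y$ a map. Then $(X,f)$ has a virtual class in $H_k(Y;\Z_e)$, which is invariant under $e$-admissible bordisms. Its image in $H_k(Y;\Q)$ is the usual virtual class $f_*\bigl([V]\cap s^*\tau_E\bigr)$, where $\tau_E$ is the Thom class.
\end{cor}

\begin{proof}
The chain $[X,f,\bG]$ is a cycle, so Theorem \ref{main} gives a class in $H_k(Y;\Z_e)$. Increasing $n$ in $\bG$ does not change it, by the radial homeomorphism in Definition \ref{funct}. Gauge-fixing data on the two ends of a bordism extends over it after increasing $n$, and Definition \ref{own} then gives a homology between the ends. The bordism $[0,1]\times X$ shows that the class is independent of $\bG$.

By Corollary \ref{models}, the formula $z\mapsto f_*(z\cap s^*\tau_\eta)$ defines a homomorphism $KH^e_k(\cA,\eta)\to H_k(Y;\Q)$. It commutes with stabilization by Definition \ref{thomdef}. Its composite with $\Pi$ is the change of coefficients, and it takes $[X,f,\bG]$ to the usual virtual class. This proves the last part.
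\end{proof}

The first two examples below are admissible for $e\equiv-1$, but fail the codimension 2 condition of \cite[Rem.~4.5(c)]{J1}.

\begin{ex}\label{ex6}
For $m\ge1$, let $V$ be the complex weighted projective space with $m+1$ weights equal to 1 and $m$ weights equal to 6. Put $E=\mathcal O(2)^{\oplus m}\oplus\mathcal O(3)^{\oplus m}$, and take any $s$. Then $\vdim X=0$. The points with nontrivial stabilizer form a suborbifold $\Sigma$ of real dimension $2m-2$, with stabilizer $\Z/6$, and
\[
\vdim X^{\Z/2}=\vdim X^{\Z/3}=-2,\qquad\vdim X^{\Z/6}=2m-2.
\]
As $\Z/6$ fixes no nonzero vector of $E|_\Sigma$, every continuous section vanishes on all of $\Sigma$. Nonetheless $X$ has an integral virtual class. Directly, its virtual count is $2^m\cdot3^m\cdot6^{-m}=1$.
\end{ex}

\begin{ex}
Let the quaternion group $Q_8$ act on $\mathbb H$ by left multiplication and on $\operatorname{Im}\mathbb H$ by conjugation. The section $s(q)=qi\bar q$ defines a compact oriented Kuranishi space of virtual dimension 1. Subgroups of orders $2,4,8$ have fixed loci of virtual dimensions $-3,-1,0$. So virtual codimension 1 does occur in the oriented case.
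\end{ex}

\begin{ex}
The orbifold $B(\Z/p)$ is $e$-admissible as soon as $e(p)\ge0$, and its virtual count is $1/p$. In \S\ref{sB4}, taking the product with this space is what inverts~$p$.
\end{ex}

\appendix

\section{Kuranishi homology in terms of cell complexes}\label{sA}

Fix a base $(\cA,\eta)$ of rank $r$, and use Convention \ref{conv}. We shall describe $KH^e_k(\cA,\eta)$ by the ordinary homology of finite cell pairs. Before Definition \ref{funct}, we use nothing about $(N,N')$ except that it is a pair of orbispaces over~$\cA$.

\subsection{Models and mapping cylinders}

\begin{dfn}
A \emph{model} is a finite cell pair $(K,K')$ with a representable map $\phi_K:(K,K')\to(N,N')$. We write it as $K$, and put $h_k(K)=H_{k+r}(|K|,|K'|;\Z)$. A \emph{map of models} $u:K\to L$ is a map of pairs such that $\phi_L\circ u$ and $\phi_K$ are homotopic as maps of pairs. We call $K$ an \emph{$m$-model} if each cell $D^j\times B\Gamma$ outside $K'$ satisfies
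\begin{equation}
j\le m+r\qquad\text{and}\qquad j\le m+e(p)+\dim\eta^P
\label{cells}
\end{equation}
for all primes $p$ and nontrivial $p$-subgroups $P\subseteq\Gamma$. Here $\eta^P$ is the fixed part of the fibre of $\eta$ over the cell.

A \emph{Kuranishi pair of level $m$} is a Kuranishi complex $V$ with a subcomplex $V'\subseteq\phi^{-1}(N')$, such that all strata outside $V'$ have level $\le m$. It is an $m$-model, since a cell $D^j\times B\Gamma$ in a stratum $\tau$ has $j\le\dim_v\tau^P$ for all $P\subseteq\Gamma$. Conversely, every $m$-model is homotopy equivalent to an orbi-CW $m$-model, which is a Kuranishi pair of level~$m$.

If $V$ has level $k$, then $V\setminus V'$ has dimension at most $k+r$, so $h_k(V)$ is the group of cycles in $C_{k+r}(V,V')$. Once $V$ is labelled, $[\sigma]\mapsto[V_\sigma,\phi,\lambda]$ takes such a cycle $z$ to an admissible cycle. Write $[V,z]\in KH^e_k(\cA,\eta)$ for its class.
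\end{dfn}

\begin{lem}\label{cyl}
Let $V,L$ be Kuranishi pairs of levels $k,k+1$, and $u:V\to L$ a filtered map of models. Then the mapping cylinder of $u$ is a Kuranishi pair of level $k+1$ containing $V$ and $L$, in which each $z\in h_k(V)$ is homologous to $u_*z$. If $L$ has level $k$, then $[V,z]=[L,u_*z]$ for any labellings.
\end{lem}

\begin{proof}
Define $\phi$ on the cylinder by a homotopy from $\phi_V$ to $\phi_L\circ u$, and take the cylinder of $V'\to L'$ as the subcomplex. If $\sigma$ has level $\le k$, then $(0,1)\times\sigma$ has level $\le k+1$. We have $\pd([0,1]\times z)=u_*z-z$. Any labellings of the two ends extend over the cylinder.
\end{proof}

Taking $u=\id$ shows that $[V,z]$ is independent of the labelling, and unchanged by homotopies of $\phi:(V,V')\to(N,N')$.

\subsection{Gluing generators together}

\begin{prop}\label{glue}
{\bf(a)} Every element of $KH^e_k(\cA,\eta)$ has the form $[V,z]$.

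\noindent{\bf(b)} $[V,z]=0$ if and only if $z$ is a boundary in some Kuranishi pair of level $k+1$ containing $V$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a finite set of isomorphism classes of labelled Kuranishi complexes of the form $V=V_\sigma$, closed under taking faces. We build a Kuranishi complex $L$ with one stratum for each member of $\Sigma$. With it come maps $q_V:V\to L$ over $N$ for $V\in\Sigma$, taking each stratum $\tau$ isomorphically to the stratum indexed by $V_\tau$.

Proceed by increasing dimension. For $V=V_\sigma$, the maps $q_{V_\tau}$ on the proper faces are already defined. They agree on overlaps, because isomorphisms between faces are unique by Lemma \ref{rigid}. Attach $V$ along the resulting map on $V\setminus\sigma$. Let $L'\subseteq L$ be the union of the strata indexed by negligible members of $\Sigma$. As the $q_V$ are filtered, $C_{*+r}(L,L')$ is isomorphic to the subcomplex of $\widetilde{KC}_*$ spanned by~$\Sigma$.

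For (a), let $c$ be an admissible cycle, and let $\Sigma$ consist of the faces of its terms. Then $L$ has level $k$, and $c$ corresponds to some $z\in h_k(L)$. Label the strata of $L$ as in $\Sigma$. The face $L_\sigma$ may be a proper quotient of $V_\sigma$, so we must still show that $c$ represents $[L,z]$.

Fix an injection $i:\R^2\to\R$. For $V=V_\sigma$ in $\Sigma$, label the part $(0,1)\times V$ of the mapping cylinder of $q_V$ by $(t,v)\mapsto i(t,\lambda(v))$. Let $T[V]$ be the face generated by $(0,1)\times\sigma$. For a stratum $\tau$ of $V$, the face generated by $(0,1)\times\tau$ is $T[V_\tau]$, and it is negligible if $\tau$ is. Hence
\[
\pd T[V_\sigma]+T\pd[V_\sigma]=[L_\sigma]-[V_\sigma].
\]
So $Tc$ is an admissible homology from $c$ to the cycle defining $[L,z]$.

In (b), the `if' part is clear. Conversely, suppose the cycle defining $[V,z]$ is $\pd w$ with $w$ admissible. Let $\Sigma$ consist of the faces of $V$ and of the terms of $w$. Then $L$ has level $k+1$, the $q_{V_\tau}$ combine to give a filtered map $q:V\to L$, and $q_*z$ is a boundary in $C_*(L,L')$. Now apply Lemma \ref{cyl} to~$q$.
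\end{proof}

\begin{cor}\label{models}
There are homomorphisms $\Phi_K:h_k(K)\to KH^e_k(\cA,\eta)$ for all $k$-models $K$, commuting with maps of $k$-models, such that $\Phi_V(z)=[V,z]$ for Kuranishi pairs. Their images cover $KH^e_k(\cA,\eta)$. We have $\Phi_K(z)=0$ if and only if $z$ is killed by a map from $K$ to a $(k+1)$-model.
\end{cor}

\begin{proof}
A map $u$ from a Kuranishi pair $V$ to an orbi-CW model $L$ is homotopic to a filtered map. This follows by cellular approximation, since a $j$-dimensional stratum is made of cells of dimension at most $j$. So if both have level $k$, then $[V,z]=[L,u_*z]$ by Lemma \ref{cyl}. We may therefore define $\Phi_K$ using any orbi-CW $k$-model equivalent to $K$. The first two claims follow, using Proposition \ref{glue}(a).

If $u:K\to L$ kills $z$, we may take $K,L$ to be orbi-CW and $u$ cellular. Then $u_*z$ is a cellular boundary, so $\Phi_K(z)=0$ by Lemma \ref{cyl} and Proposition \ref{glue}(b). The converse also follows from Proposition \ref{glue}(b).
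\end{proof}

\subsection{Change of base}

\begin{dfn}\label{funct}
Let $\mu:(\cA,\eta)\to(\cA',\eta')$ be any morphism, with complement $F$. Define $\mu_*[V,z]=[D(F),z^F]$, where $D(F)$ has the subcomplex $S(F)\cup D(F)|_{V'}$. Stabilization respects inclusions, disjoint unions and levels, so $\mu_*$ is a well-defined homomorphism by Proposition \ref{glue}. For the morphisms in the universal sequence, it is the map of Definition \ref{limit}.

Homotopic morphisms induce the same map, as we see by stabilizing $[0,1]\times V$. Also $(\mu'\circ\mu)_*=\mu'_*\circ\mu_*$, by Lemma \ref{cyl}: the radial homeomorphism $D(F\oplus F')\to D(F)\times_VD(F')$ is a filtered map of models, and takes $z^{F\oplus F'}$ to $(z^F)^{F'}$.

By (U) we therefore have canonical maps $KH^e_k(\cA,\eta)\to KH^e_k(Y,Z;\Z)$, compatible with all the $\mu_*$. In particular, the limit is independent of the universal sequence.
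\end{dfn}

\section{Proof that $KH^e_*(Y,Z;R)\cong H_*(Y,Z;R\otimes\Z_e)$}\label{sB}

We prove Theorems \ref{main} and \ref{thom} in five steps, summarized here and carried out in \S\ref{sB1}--\S\ref{sB5}. It is convenient to allow $p=0$. By convention the only $0$-group is the trivial group, and every positive integer is prime to~$0$.

\medskip
\noindent{\bf Step 1.} Every model has a branched cover, of degree prime to $p$, whose stabilizer groups are $p$-groups. Its cells are no larger than before.

\smallskip
\noindent{\bf Step 2.} We build standard $m$-models $M_m$ from the cells of $\cA\times Y$, compute their homology, and use them to define $\Theta$.

\smallskip
\noindent{\bf Step 3.} If $p=0$ or $e(p)=-1$, every $m$-model with $p$-group stabilizers maps to $M_m$. With Step 1, this proves Theorem \ref{thom}.

\smallskip
\noindent{\bf Step 4.} If $e(p)\ge0$, multiplication by $p$ is bijective on $KH^e_*(Y,Z;\Z)$.

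\smallskip
\noindent{\bf Step 5.} We pass to the limit over $n$, and change coefficients.

\subsection{Step 1: reducing the stabilizers to $p$-groups}\label{sB1}

\begin{prop}\label{sylow}
Let $p$ be a prime or $0$, let $L$ be an $m$-model, and let $K\subseteq L$ be a subcomplex whose stabilizers are $p$-groups, with $K'=K\cap L'$. Then there exist:
\begin{itemize}
\item[{\rm(i)}] an $m$-model $\hat L\supseteq K$ whose stabilizers are $p$-groups;
\item[{\rm(ii)}] a map $\pi:\hat L\to L$, equal to the identity on $K$, with $\phi_{\hat L}=\phi_L\circ\pi$; and
\item[{\rm(iii)}] an integer $d$ prime to $p$ and homomorphisms $t:h_k(L)\to h_k(\hat L)$, with $\pi_*\circ t=d$ and $t\circ\iota_*=d\,\hat\iota_*$, where $\iota,\hat\iota$ are the inclusions of $K$ in $L,\hat L$.
\end{itemize}
\end{prop}

\begin{proof}
We first describe one branched cover. Let $U\subseteq\tilde L$ be the complement of a subcomplex containing $\tilde K$, and $U_1\to U$ a $G$-equivariant covering of finite degree $d$. Put $\tilde L_1=U_1\amalg(\tilde L\setminus U)$, with projection $\pi:\tilde L_1\to\tilde L$. Give it the topology generated by the open sets of $U_1$ and the preimages of open sets of $\tilde L$. It is a compact Hausdorff $G$-space. Set $L_1'=\pi^{-1}(L')$.

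Let $\chi:D^j\times G/\Gamma\to\tilde L$ be a cell whose interior lies in $U$. Then $\chi^{-1}(U)=O\times G/\Gamma$, where $O\subseteq D^j$ contains the open ball, and so is convex. Hence the covering pulls back to $\coprod_iO\times G/\Gamma_i$ for subgroups $\Gamma_i\subseteq\Gamma$. The maps $O\times G/\Gamma_i\to U_1$ extend continuously to $D^j\times G/\Gamma_i\to\tilde L_1$. Together with the cells outside $U$, these make $L_1$ a finite cell complex. They inherit \eqref{cells}, so $L_1$ is an $m$-model.

For the transfer, we follow Smith \cite{Sm}. Send $x\in U$ to the sum of the images in $|L_1|$ of its $d$ preimages, and $x\in\tilde L\setminus U$ to $d$ times its image in $|L_1|$. This is a continuous $G$-invariant map to the $d$th symmetric product of $|L_1|$. It induces a continuous homomorphism of topological abelian groups
\[
\Z\bigl[|L|\bigr]\big/\Z\bigl[|L'|\bigr]\longrightarrow\Z\bigl[|L_1|\bigr]\big/\Z\bigl[|L_1'|\bigr].
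\]
By the Dold--Thom theorem \cite{DT}, the homotopy groups of these are naturally the relative homology groups. We obtain $t:h_k(L)\to h_k(L_1)$, and the two identities in (iii) hold already for the maps of groups.

Next we find enough coverings. Say $L$ has $n$ cells, and fix a metric on $|L|$. Triangulate each disc $D^j$ so finely that the simplices have images of diameter less than $\epsilon$. The open simplices not in $S^{j-1}$ give a new cell structure, in which $L$ is still an $m$-model. For a new cell $c$, let $L_c$ be the smallest subcomplex containing it. If $c$ lies in the $i$th old cell, then $|L_c|$ has diameter less than $(2^i-1)\epsilon$, by induction on~$i$.

Let $U_c$ be the union of the open cells $c'$ with $c\subseteq L_{c'}$. It contains $c$, its complement is a subcomplex, and its diameter is less than $2^{n+1}\epsilon$. If $c\not\subseteq K$ then $U_c\cap K=\emptyset$. By the slice theorem and compactness, for small $\epsilon$ each $\tilde U_c$ lies in a tube $G\times_\Gamma S$ with $\Gamma$ finite. Let $P$ be a Sylow $p$-subgroup of $\Gamma$. Then $G\times_PS\to G\times_\Gamma S$ restricts to a covering of $\tilde U_c$ of degree prime to $p$, whose stabilizers are $p$-groups.

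Apply the first construction once for each $c\not\subseteq K$, each time pulling the covering of $\tilde U_c$ back to the complex already built. Let $\hat L$ be the result, and compose the transfers. A point of $\hat L$ lying over $c$ maps equivariantly to the covering of $\tilde U_c$, so its stabilizer is a $p$-group.
\end{proof}

\subsection{Step 2: the standard models $M_m$}\label{sB2}

Let $(Y_1,Z_1)\to(Y,Z)$ be the CW approximation with one cell for each singular simplex. Put $W=\cA\times Y_1$ and $W'=\cA\times Z_1$. Let $W^m$ be the union of $W'$ and the $m$-skeleton of $W$, and let $C_*$ be the cellular chain complex of $(|W|,|W'|)$. Define
\[
Q=D(\eta)|_W,\qquad Q'=S(\eta)|_W\cup D(\eta)|_{W'},\qquad Q_m=Q'\cup D(\eta)|_{W^m}.
\]
There is an obvious map $(Q,Q')\to(N,N')$.

The complex $Q_m$ is obtained from $Q_{m-1}$ by attaching $D^m\times(D^r/\Gamma)$ for each cell $D^m\times B\Gamma$ of $W$ outside $W'$. Define $M_m$ by attaching instead the free cells $D^m\times D^r$, composing the attaching maps with $D^r\to D^r/\Gamma$. So we have maps
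\[
Q_{m-1}\subseteq M_m\longrightarrow Q_m\subseteq M_{m+1}.
\]
A cell of $Q_{m-1}\setminus Q'$ with stabilizer $\Delta$ has dimension at most $m-1+\dim\eta^\Delta$. As $e\ge-1$, the pair $(M_m,Q')$ satisfies \eqref{cells}. It is the union of the finite $m$-models lying over finite subcomplexes of $Y_1$, and we extend $h_k$ and $\Phi$ to it by taking direct limits.

\begin{lem}\label{std}
The group $h_k(M_k)$ is the group of cycles in $C_k$, and the kernel of $h_k(M_k)\to h_k(M_{k+1})$ is the group of boundaries.
\end{lem}

\begin{proof}
The groups $C'_j=H_{j+r}(|Q_j|,|Q_{j-1}|)$ form a complex. We have $H_{j+r}(|M_j|,|Q_{j-1}|)=C_j$. The induced map $\theta:C_j\to C'_j$ multiplies each cell by the degree of $D^r\to|D^r/\Gamma|$. So $\theta$ is the injective chain map $z\mapsto z^\eta$ of Definition \ref{thomdef}.

For dimension reasons, $H_{j+r}(|Q_j|,|Q'|)$ injects into $C'_j$, and $h_k(M_k)$ injects into $C_k$. The exact sequence of $(M_k,Q_{k-1},Q')$ now gives $h_k(M_k)=\ker(\pd\theta)=\ker\pd$. The map $h_k(M_k)\to H_{k+r}(|Q_k|,|Q'|)\subseteq C'_k$ is $\theta$. By the exact sequence of $(M_{k+1},Q_k,Q')$, the kernel of $H_{k+r}(|Q_k|,|Q'|)\to h_k(M_{k+1})$ is $\pd\theta(C_{k+1})=\theta(\pd C_{k+1})$. The lemma follows, as $\theta$ is injective.
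\end{proof}

\begin{dfn}\label{theta}
By Lemma \ref{std} and Corollary \ref{models}, $\Phi_{M_k}$ descends to a map $\Theta:H_k(C_*)\to KH^e_k(\cA,\eta)$. This is the homomorphism in Theorem \ref{thom}.

Here is another description. Let $W_k^{\mathrm{fr}}$ be obtained from $W^k$ by replacing each $k$-cell outside $W'$ by a free cell. It is a $k$-model over $(\cA,0)$, and $D(\eta)|_{W_k^{\mathrm{fr}}}\to M_k$ is a map of models. Hence $\Theta[z]=\mu_*[W_k^{\mathrm{fr}},z]$ for the morphism $\mu:(\cA,0)\to(\cA,\eta)$. By Definition \ref{funct}, it follows that $\Theta$ commutes with the morphisms in the universal sequence.
\end{dfn}

\subsection{Step 3: $\Theta\otimes\Z_e$ is an isomorphism}\label{sB3}

In this step $p$ is either $0$, or a prime with $e(p)=-1$.

\begin{lem}\label{lift}
Let $L$ be an $m$-model whose stabilizers are $p$-groups, and $K\subseteq L$ a subcomplex. Suppose $\phi_L|_K$ factors through a map $v:(K,K\cap L')\to(M_m,Q')$. Then $v$ extends to a map of models $L\to M_m$.
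\end{lem}

\begin{proof}
For each finite $H\subseteq G$, the maps of fixed sets $\tilde Q^H\to\tilde N^H$ and $(\tilde Q')^H\to(\tilde N')^H$ are weak equivalences. For the second, compare the two pieces of $Q'$, and their intersection, with the open cover of $N'$ by $\{w\ne0\}$ and $\{y\in Z\}$. So after a homotopy of $\phi_L$ fixed on $K$, we may suppose that $\phi_L|_{K\cup L'}$ factors through $(M_m,Q')$.

We lift the remaining cells one at a time, up to homotopy. The obstruction for a cell $D^j\times G/H$ lies in the $j$th relative homotopy set of $\tilde M_m^H\to\tilde N^H$. We may work over the component of $\tilde\cA^H$ to which the cell maps. Let $r_H$ be the rank of $\eta^H$ there. Then $\tilde Q_i^H$ is obtained from $\tilde Q_{i-1}^H$ by attaching disc bundles of rank $i+r_H$ over closed manifolds, namely components of the $(G/\Gamma)^H$. So $\tilde Q_i^H\to\tilde N^H$ is $(i+r_H)$-connected.

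Suppose $H\ne\{1\}$. Then $\tilde M_m^H=\tilde Q_{m-1}^H$. As $H$ is itself a $p$-group and $e(p)=-1$, equation \eqref{cells} gives $j\le m-1+r_H$. So the obstruction vanishes.

Suppose $H=\{1\}$. Then $j\le m+r$, and it is enough to show that $\tilde M_m\to\tilde Q_m$ is $(m+r)$-connected. Both spaces are obtained from $\tilde Q_{m-1}$ by attaching disc bundles of rank $m+r$, and those for $\tilde M_m$ are pulled back along the maps $G\to G/\Gamma$. These maps are surjective, so up to homotopy $G/\Gamma$ is obtained from $G$ by attaching cells of positive dimension. Hence up to homotopy $\tilde Q_m$ is obtained from $\tilde M_m$ by attaching cells of dimension greater than $m+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thom}]
Let $x\in KH^e_k(\cA,\eta)$, and write $x=\Phi_L(z)$ for a $k$-model $L$. Proposition \ref{sylow} with $K=\emptyset$ gives $dx=\Phi_{\hat L}(tz)$, with $d$ prime to $p$. By Lemma \ref{lift}, $\hat L$ maps to $M_k$. So $dx$ lies in the image of~$\Theta$.

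Now let $z\in h_k(M_k)$ with $\Theta[z]=0$. Apply Proposition \ref{sylow} to a finite submodel of $M_k$ carrying $z$. This gives a $k$-model $K$ with $p$-group stabilizers, a map $v:K\to M_k$ through which $\phi_K$ factors, and $z'\in h_k(K)$ with $v_*z'=dz$. Then $\Phi_K(z')=0$, so by Corollary \ref{models}, $z'$ is killed by a map to a $(k+1)$-model $L$. The mapping cylinder is again a $(k+1)$-model, so we may suppose $K\subseteq L$.

Apply Proposition \ref{sylow} to $K\subseteq L$. We obtain a $(k+1)$-model $\hat L\supseteq K$ with $p$-group stabilizers, in which $d'z'$ vanishes for some $d'$ prime to $p$. By Lemma \ref{lift}, the composite $K\to M_k\to M_{k+1}$ extends over $\hat L$. So $dd'z$ vanishes in $h_k(M_{k+1})$, and $dd'[z]=0$ by Lemma \ref{std}.

Taking $p=0$ shows that the kernel and cokernel of $\Theta$ are torsion groups. The other choices of $p$ show that they have no $p$-torsion when $e(p)=-1$. So both vanish on tensoring with $\Z_e$.
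\end{proof}

\subsection{Step 4: primes with $e(p)\ge0$ act invertibly}\label{sB4}

Let $e(p)\ge0$, and let $\Gamma=\Z/p$ act on $\C$ by $p$th roots of unity. Given a base $(\cA,\eta)$, put $(\cA',\eta')=(\cA\times B\Gamma,\eta\boxplus\C)$. The map $*\to B\Gamma$ gives a morphism $\mu:(\cA,\eta)\to(\cA',\eta')$, whose complement is the trivial bundle~$\C$.

Let $V$ be a Kuranishi pair of level $m$ over $(\cA,\eta)$. Then $V\times(D^2/\Gamma)$, with section $s\boxplus\id$ and subcomplex $V'\times(D^2/\Gamma)\cup V\times(S^1/\Gamma)$, is a Kuranishi pair over $(\cA',\eta')$. We claim that it has level $m$.

Consider a nontrivial subgroup $P\subseteq\Stab(v)\times\Gamma$ of prime power order, where $v$ lies in a stratum $\tau$ outside $V'$. Let $\bar P$ be its image in $\Stab(v)$. The contributions of $D^2$ and $\C$ to \eqref{level} cancel, leaving $\dim_v\tau^{\bar P}-\dim(g^*\eta)_v^{\bar P}$. If $\bar P\ne\{1\}$, the required bound is the one for $V$. If $\bar P=\{1\}$, then $P=\Gamma$, and we get $\dim\tau-r\le m\le m+e(p)$. This proves the claim.

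By Proposition \ref{glue}, we may now define a homomorphism
\[
\beta:KH^e_k(\cA,\eta)\to KH^e_k(\cA',\eta'),\qquad\beta[V,z]=\bigl[V\times(D^2/\Gamma),\,z\times[D^2/\Gamma]\bigr],
\]
where $[D^2/\Gamma]$ is the fundamental class of the underlying disc. The projection $V\times D^2\to V\times(D^2/\Gamma)$ is a map of models over $(\cA',\eta')$, and $D^2\to|D^2/\Gamma|$ has degree $p$. Therefore
\[
\mu_*=p\,\beta.
\]
By Definition \ref{funct}, $x$ and $\mu_*x$ have the same image in $KH^e_k(Y,Z;\Z)$. So every element of this group is divisible by $p$. If an element is killed by $p$, it comes from some $x\in KH^e_k(\cB_n,\xi_n)$ with $px=0$. Then $\mu_*x=\beta(px)=0$, so the element is zero. This completes Step~4.

\subsection{Step 5: passing to the limit}\label{sB5}

By Definition \ref{theta}, the maps $\Theta$ for the bases $(\cB_n,\xi_n)$ have a direct limit
\[
\Theta_\infty:H_k\bigl(|\cB|\times Y,|\cB|\times Z;\Z\bigr)\longrightarrow KH^e_k(Y,Z;\Z).
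\]
By Theorem \ref{thom}, $\Theta_\infty\otimes\Z_e$ is an isomorphism. By Lemma \ref{contract}, the inclusion of $\cB_0=*$ identifies the left hand side with $H_k(Y,Z;\Z)$.

Over $(*,0)$ the map $\Theta$ is induced by $\Pi$. Indeed, if $z$ is a singular cycle, then the complex $L$ built from $\Pi z$ in the proof of Proposition \ref{glue}(a) is the subcomplex of $Y_1$ spanned by the terms of $z$. Together with Step 4, this shows that
\[
KC^e_*(Y,Z;\Z)\longrightarrow KC^e_*(Y,Z;\Z_e)\overset{\Pi}{\longleftarrow}C_*(Y,Z;\Z_e)
\]
are quasi-isomorphisms. All three are complexes of torsion-free abelian groups. So by the universal coefficient theorem, the maps remain quasi-isomorphisms on tensoring with $R$. This proves Theorem \ref{main}.\qed

\section{Proof that $KH_e^*(Y;R)\cong H^*_\cs(Y;R\otimes\Z_e)$}\label{sC}

We now prove Theorem \ref{cohom}. First note that Appendix \ref{sA} applies to Kuranishi families. A family whose zeros lie over a fixed compact set $T\subseteq Y$ is a map to the bundle $N\to\cA$ whose fibre at $a$ is the space of maps $Y\to\eta_a$ with no zeros outside $T$, in the compact-open topology. Take $N'$ to consist of the maps with no zeros, and pass to the union over $T$. Write $KH_e^k(\cA,\eta)$ for the cohomology over one base.

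The space $Y$ is locally compact, separable, metrizable and finite-dimensional, so it embeds as a closed subset of $\R^l$ for some even $l$. Below, homology groups $KH^e_*(\cA,\eta)$ refer to the pair $(\R^l,\R^l\setminus Y)$.

Given a Kuranishi complex $(V,g,s,f)$ over $(\cA,\eta)$, define a Kuranishi family over $(\cA,\eta\oplus\R^l)$ by the section
\[
(v,y)\longmapsto\bigl(s(v),f(v)-y\bigr).
\]
Its zero set is compact, as $Y$ is closed. It has the same negligible strata, and levels drop by $l$. So we get a chain map $\alpha$, which induces $KH^e_{l-k}(\cA,\eta)\to KH_e^k(\cA,\eta\oplus\R^l)$.

In the other direction, let $[V,z]\in KH_e^k(\cA,\eta)$, with section $s$ and subcomplex $V'$. By Tietze's theorem and averaging, extend $s$ to a section $\bar s$ over $V\times\R^l$. Choose a closed ball $D\subset\R^l$ about $0$ whose interior contains the projection of $s^{-1}(0)$ to $Y$. Then $V\times D$, with section $\bar s$, map $(v,x)\mapsto x$ and subcomplex $(V'\times D)\cup(V\times\pd D)$, is a Kuranishi pair of level $l-k$. Put
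\[
\gamma[V,z]=\bigl[V\times D,z\times[D]\bigr]\in KH^e_{l-k}(\cA,\eta).
\]
Interpolating linearly between two choices of $\bar s$, or of the radius of $D$, shows by Lemma \ref{cyl} that the choices do not matter. So $\gamma$ is well defined, by Proposition \ref{glue}. Both $\alpha$ and $\gamma$ commute with stabilization.

We claim that $\alpha\circ\gamma=\mu_*$ and $\gamma\circ\alpha=\mu_*$, for the morphism $\mu:(\cA,\eta)\to(\cA,\eta\oplus\R^l)$. Every homotopy below keeps $(V'\times D)\cup(V\times\pd D)$ inside $N'$, so Lemma \ref{cyl} applies to it.

The class $\alpha\gamma[V,z]$ is given by the family on $V\times D$ with section $\bigl(\bar s(v,x),x-y\bigr)$. Deform the first entry linearly to $s(v,y)$, which does not change the zero set. Then use $\bigl(s(v,y),x-ty\bigr)$ with $t$ going from 1 to 0. Its zeros form a compact set, and have $x$ in the interior of $D$. We arrive at $\bigl(s(v,y),x\bigr)$, which after rescaling $D$ is the stabilization of $V$ by~$\R^l$.

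To compute $\gamma\alpha[V,z]$, take $D$ to contain $f(V)$ in its interior. We get $V\times D$ with section $\bigl(s(v),f(v)-x\bigr)$ and map $x$. Deform the map linearly to $f(v)$, which does not change it on the zero set. Then deform the section through $\bigl(s(v),tf(v)-x\bigr)$ to $\bigl(s(v),-x\bigr)$. As $l$ is even, a path in $\mathrm{SO}(l)$ takes this to $\bigl(s(v),x\bigr)$. This proves the claim.

By Definition \ref{cochains}, for $2n\ge l$ we may write $\xi_n=\xi'_n\oplus\R^l$, compatibly in $n$. The $(\cB_n,\xi'_n)$, preceded by $(*,0)$, again form a universal sequence, with the same complements. Use it to define Kuranishi homology. Then $\alpha$ commutes with the chain maps of Definition \ref{limit}, and gives a chain map
\[
KC^e_{l-*}(\R^l,\R^l\setminus Y;\Z)\longrightarrow KC_e^*(Y;\Z).
\]
The maps $\mu_*$ become isomorphisms in the limit, by Definition \ref{funct}. So by the claim this is a quasi-isomorphism. Both complexes are torsion-free, so it remains one after tensoring with $R$. Theorem \ref{main} now yields
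\[
KH_e^k(Y;R)\cong H_{l-k}\bigl(\R^l,\R^l\setminus Y;R\otimes\Z_e\bigr)\cong H^k_\cs(Y;R\otimes\Z_e),
\]
where the second isomorphism is Alexander duality for closed subsets of $\R^l$ \cite[\S VIII.7]{Do}. This proves Theorem \ref{cohom}.\qed

\end{document}
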